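\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the embedding theorem\\ for partial $k$-star decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Vas Gunasekara and Horsley proved that every partial $k$-star decomposition of $K_n$ embeds in a $k$-star decomposition of $K_{n+s}$, where $s<\frac94k$ for odd $k$ and $s<(6-2\sqrt2)k$ for even $k$. We give a two-page proof that uses no outside results. It writes down a fractional solution explicitly and then rounds it. One further short argument, using Tur\'an's theorem, recovers their stronger results for large $n$.
\end{abstract}

\section{Introduction}

Throughout, $k\ge2$ is an integer and graphs are finite and simple. A \emph{$k$-star} is a copy of $K_{1,k}$, and its vertex of degree $k$ is its \emph{centre}. A \emph{partial $k$-star decomposition} of a graph is a set of edge-disjoint $k$-stars in it. It is a \emph{$k$-star decomposition} if it covers every edge. A partial $k$-star decomposition of $K_n$ \emph{embeds in order $N$} if it is contained in a $k$-star decomposition of a complete graph $K_N\supseteq K_n$. For this, $N$ must be \emph{admissible}, meaning that $k$ divides $\binom N2$.

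Hoffman and Roberts \cite{HR} showed that there is always an embedding with $N-n\le 7k-4$ for odd $k$ and $N-n\le 8k-4$ for even $k$. Noble and Richardson \cite{NR} improved these bounds to $3k-2$ and $4k-2$. The best known general result is the main theorem of De Vas Gunasekara and Horsley \cite{DH}.

\begin{theorem}[{\cite[Theorem 1]{DH}}]\label{main}
Let $k\ge2$ and $n\ge1$. Every partial $k$-star decomposition of $K_n$ embeds in order $n+s$ for some $s$ such that $s<\frac94k$ if $k$ is odd and $s<(6-2\sqrt2)k$ if $k$ is even.
\end{theorem}

Examples in \cite{DH} show that neither constant can be decreased. That paper also proves better bounds for large $n$.

\begin{theorem}[{\cite[Theorems 2 and 3]{DH}}]\label{large}
Let $k\ge2$ and $n>\frac{k(k-1)}{\sqrt{8k}-1}$. Every partial $k$-star decomposition of $K_n$ embeds in every admissible order $N\ge n+k$. In particular, it embeds in order $n+s$ for some $s$ such that $s\le2k-2$ if $k$ is odd and $s\le3k-2$ if $k$ is even.
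\end{theorem}

(In \cite{DH} the first assertion is stated for nonempty partial decompositions. We do not need that assumption.)

\paragraph{Previous proof.}
The only proof of Theorem~\ref{main} that we know is the original one. It applies Tarsi's orientation criterion \cite{Tarsi}, which requires an inequality for every set of vertices. After a reduction using twin vertices, these inequalities are verified in two lemmas with nine cases in all. One of the lemmas needs a large independent set. This is supplied by the Caro--Wei bound and by a refinement of it for graphs with a large clique, each followed by an optimisation. Further known results are quoted for $k=2$ and for decomposing $K_{2k}$.

A related general result is Jafari's recent theorem \cite{Jafari} that a graph with $k$ edge-disjoint spanning trees has a $k$-star decomposition whenever $k$ divides its number of edges. Its proof also rounds a fractional orientation, which is obtained from matroid partition and a simultaneous approximation lemma. We do not use that theorem.

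\paragraph{What is new.}
Our contribution is Lemma~\ref{key} and the resulting proof of Theorem~\ref{main}. The lemma shows that one inequality on the degrees of the uncovered graph suffices for an embedding. It is proved by an explicit formula, with no cases and no inequalities over vertex subsets. It yields every embedding needed for Theorem~\ref{main}, including those for $k=2$ and the decomposition of $K_{2k}$. In particular, Theorem~\ref{main} needs no independent sets at all.

We keep several ideas from \cite{DH}: passing to a maximal partial decomposition, centring one new star at each old vertex and nearly equal numbers at the new vertices, the choice of target orders, and the observation that the non-centres form an uncovered clique. The use of an independent set for Theorem~\ref{large} is also theirs. Lemma~\ref{round} is the standard rounding argument for network flows.

\section{Sharing edges}

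A \emph{sharing} (or fractional orientation) of a graph $G$ divides each edge $xy$ into a share $w(x,y)\ge0$ for $x$ and a share $w(y,x)\ge0$ for $y$, with $w(x,y)+w(y,x)=1$. The \emph{load} of a vertex is the sum of its shares. The loads add up to $|E(G)|$.

\begin{lemma}\label{round}
If $G$ has a sharing in which every load is an integer multiple of $k$, then $G$ has a $k$-star decomposition.
\end{lemma}

\begin{proof}
Call an edge \emph{split} if both its shares are positive. As the loads are integers, no vertex meets exactly one split edge. So the split edges, if there are any, contain a cycle. Around this cycle, increase all forward shares and decrease all backward shares at the same rate until some share is $0$. This preserves the loads and reduces the number of split edges. Repeat until every edge belongs wholly to one of its ends. Then divide the edges belonging to each vertex into groups of $k$.
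\end{proof}

Let $L$ be a graph with vertex set $V$, possibly empty, and write $d(v)$ for the degree of $v$ in $L$. The graph $L\vee K_s$ is obtained by adding a clique on a set $S$ of $s$ new vertices, together with all edges between $V$ and $S$.

\begin{lemma}\label{key}
Let $s=k+u$ with $u\ge0$ an integer. Suppose that $d(v)\le k-1$ for all $v\in V$, that $k$ divides $|E(L\vee K_s)|$, and that
\begin{equation}\label{cond}
 \sum_{v\in V}\min\{2u+d(v),\,k+1\}\ \ge\ k^2-u^2 .
\end{equation}
Then $L\vee K_s$ has a $k$-star decomposition.
\end{lemma}

\begin{proof}
We start with a symmetric sharing. Divide each edge inside $V$ or inside $S$ equally between its ends. Give each $v\in V$ the share
\[
 p_v=\frac{2k-d(v)}{2s}\in[0,1]
\]
of each of its $s$ edges to $S$. Every vertex of $V$ now has load $k$, and all vertices of $S$ have the same load, say $k\mu$. Summing the loads shows that $s\mu$ is an integer. We can therefore choose integers $q_z\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$, for $z\in S$, with sum $s\mu$. The errors $\varepsilon_z=q_z-\mu$ satisfy
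\[
 \sum_{z\in S}\varepsilon_z=0,\qquad |\varepsilon_z|\le1,\qquad |\varepsilon_z-\varepsilon_y|\le1\qquad(y,z\in S).
\]

We now adjust the shares so that each $z\in S$ has load $kq_z$. Put
\[
 m_v=\min\{1-p_v,\,p_v\},\qquad C=\frac s2+\sum_{v\in V}m_v,\qquad \lambda=\frac kC .
\]
Since $2k-d(v)\ge k+1$, condition \eqref{cond} gives
\[
 2sC=s^2+\sum_{v\in V}\min\{2u+d(v),\,2k-d(v)\}\ \ge\ s^2+k^2-u^2=2sk,
\]
so $0<\lambda\le1$. Keep the shares inside $V$, and for $v\in V$ and distinct $y,z\in S$ set
\[
 w(v,z)=p_v-\lambda m_v\varepsilon_z,\qquad w(z,v)=1-w(v,z),\qquad
 w(z,y)=\frac12+\frac\lambda2(\varepsilon_z-\varepsilon_y).
\]
All these numbers lie in $[0,1]$, and $w(z,y)+w(y,z)=1$, so this is a sharing. Because the errors sum to zero, the loads on $V$ are still $k$, and the load of $z\in S$ has changed by
\[
 \lambda\varepsilon_z\sum_{v\in V}m_v+\frac\lambda2\sum_{y\in S}(\varepsilon_z-\varepsilon_y)
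 =\lambda C\varepsilon_z=k\varepsilon_z .
\]
Thus $z$ has load $kq_z$, and Lemma~\ref{round} applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\mathcal D$ be a partial $k$-star decomposition of $K_n$. Its \emph{leave} $L$ is the graph on the $n$ vertices formed by the uncovered edges. Embedding $\mathcal D$ in order $n+s$ amounts to decomposing $L\vee K_s$ into $k$-stars. This graph has $\binom{n+s}2-k|\mathcal D|$ edges, which is a multiple of $k$ when $n+s$ is admissible. All multiples of $2k$ are admissible, and so are all multiples of $k$ when $k$ is odd.

We may always add stars to $\mathcal D$ until it is maximal, and then every degree in $L$ is at most $k-1$. So to embed a maximal $\mathcal D$ in an admissible order $n+k+u$ with $u\ge0$, we need only check \eqref{cond}.

\begin{corollary}\label{root}
If $n\ge k$, then $\mathcal D$ embeds in every admissible order $N\ge k+\sqrt{n^2+k^2}$.
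\end{corollary}

\begin{proof}
Take $\mathcal D$ maximal and put $u=N-n-k>0$. Then $(n+u)^2\ge n^2+k^2$, that is, $2un\ge k^2-u^2$. Also $(k+1)n\ge k^2$. Hence the sum in \eqref{cond} is at least $n\min\{2u,k+1\}\ge k^2-u^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We choose the order $N$ according to the size of $n$.

\medskip\noindent
(a) \emph{$n\le k$.} Here $\mathcal D$ is empty. Lemma~\ref{key} with $V=\emptyset$ and $u=k$ decomposes $K_{2k}$, so we take $N=2k$.

\medskip\noindent
(b) \emph{$n\ge2\sqrt2\,k$.} Here
\[
 \sqrt{n^2+k^2}-n=\frac{k^2}{\sqrt{n^2+k^2}+n}\le\frac{k}{3+2\sqrt2}=(3-2\sqrt2)k .
\]
By Corollary~\ref{root}, every admissible $N\ge n+(4-2\sqrt2)k$ works. The least such $N$ satisfies $N-n<(6-2\sqrt2)k$, and for odd $k$ it satisfies $N-n<(5-2\sqrt2)k<\frac94k$.

\medskip\noindent
(c) \emph{$k<n<2\sqrt2\,k$, with $n>\frac74k$ if $k$ is odd.} Here $\sqrt{n^2+k^2}<3k$, so $N=4k$ works by Corollary~\ref{root}. We have $N-n<3k<(6-2\sqrt2)k$, and $N-n<\frac94k$ for odd $k$.

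\medskip\noindent
(d) \emph{$k$ odd and $k<n\le\frac74k$.} It suffices to embed $\mathcal D$ in order $N=3k$. Let $u=\lceil k/4\rceil$. Then $3u\le k+1$: this is clear for $k=3$, and for $k\ge5$ it follows from $u\le(k+3)/4$. By adding unused vertices and then stars, we may assume that $n=\lfloor 7k/4\rfloor=2k-u$ and that $\mathcal D$ is maximal. Thus $N=n+k+u$.

Since $k<n<2k$, the set $\mathcal D$ is nonempty and its stars have distinct centres. Let $r<n$ be the number of vertices that are not centres. These form a clique in $L$, so counting covered edges gives
\[
 k(n-r)\le\binom n2-\binom r2=\frac{(n-r)(n+r-1)}2 .
\]
Hence $r\ge 2k-n+1=u+1$, and so at least $u$ vertices have degree at least $u$ in $L$. As $3u\le k+1$, every term of the sum in \eqref{cond} is at least $2u$, and at least $u$ terms are at least $3u$. The sum is therefore at least
\[
 2un+u^2=4ku-u^2\ge k^2-u^2,
\]
and Lemma~\ref{key} completes the proof.
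\end{proof}

\section{Proof of Theorem~\ref{large}}

This section is not needed for Theorem~\ref{main}. It uses Tur\'an's theorem \cite{Turan} in the following standard form: a graph with $n\ge1$ vertices and $e$ edges has independence number $\alpha\ge n^2/(2e+n)$.

Let $N\ge n+k$ be admissible. By adding unused vertices and then stars, we may assume that $N=n+k$ and that $\mathcal D$ is maximal. This preserves the lower bound on $n$. Let the leave $L$ have $e$ edges and independence number $\alpha$. We must decompose $G=L\vee K_k$.

If $2e\ge k^2$, then Lemma~\ref{key} applies with $u=0$. Otherwise
\[
 t=n+k-\frac{|E(G)|}k=\frac{k+1}2-\frac ek
\]
is a positive integer. By the AM--GM inequality and Tur\'an's theorem,
\[
 2k\alpha+2e\ \ge\ 2\sqrt{2k\alpha(2e+n)}-n\ \ge\ (\sqrt{8k}-1)n\ >\ k(k-1).
\]
This says that $\alpha>t-1$, so $L$ has an independent set $A$ of size $t$.

Give each edge of $G$ that meets $A$ wholly to its other end. Divide the remaining edges inside $V$, and the edges inside $S$, equally. Each $v\in V\setminus A$ so far has some load $\ell_v\le d(v)<k$. Give it the share $1-\ell_v/k$ of each of its $k$ edges to $S$. The loads are now $0$ on $A$ and $k$ on $V\setminus A$. The $k$ vertices of $S$ have equal loads, with total $|E(G)|-k(n-t)=k^2$, so each has load $k$. By Lemma~\ref{round}, $G$ has a $k$-star decomposition.

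For the last assertion, let $h=k$ if $k$ is odd and $h=2k$ if $k$ is even. One of the $h-1$ consecutive integers $n+k,\dots,n+k+h-2$ is congruent to $0$ or $1$ modulo $h$, and is therefore admissible. \qed

\begin{thebibliography}{9}

\bibitem{DH}
A. De Vas Gunasekara and D. Horsley, Smaller embeddings of partial $k$-star decompositions, \emph{Electron. J. Combin.} \textbf{30}(1) (2023), \#P1.19; arXiv:2109.13475.

\bibitem{HR}
D. G. Hoffman and D. Roberts, Embedding partial $k$-star designs, \emph{J. Combin. Des.} \textbf{22} (2014), 161--170.

\bibitem{Jafari}
A. Jafari, The modular Nash--Williams theorem, preprint (2026), arXiv:2610.07034.

\bibitem{NR}
M. Noble and S. N. Richardson, Balls, bins, and embeddings of partial $k$-star designs, \emph{Discrete Math.} \textbf{342} (2019), 111600.

\bibitem{Tarsi}
M. Tarsi, On the decomposition of a graph into stars, \emph{Discrete Math.} \textbf{36} (1981), 299--304.

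\bibitem{Turan}
P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} \textbf{48} (1941), 436--452.

\end{thebibliography}

\end{document}
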